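\documentclass[a4paper,11pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}

\title{Smoothing cusps and a Zariski triple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50, 14H20, 14H30, 14B07}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cogolludo-Agust\'{\i}n and Kloosterman: there are three irreducible plane
curves of degree 12, each with 32 ordinary cusps and no other singular point, whose Alexander polynomials have
degrees 0, 2 and 4. All three arise by smoothing four cusps of a single curve with 36 cusps. No computer
calculation is needed.
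\end{abstract}

\maketitle

\section*{Introduction}
In this paper we construct a Zariski triple of curves of degree 12 by an argument that can be checked by hand.
We call a reduced complex plane curve \emph{cuspidal} if all its singular points are ordinary cusps. Such a curve
is irreducible, because two components would meet in a point with more than one branch.
Our aim is a new proof of the following result.

\begin{thm}[Cogolludo-Agust\'{\i}n and Kloosterman \cite{CK}]\label{thmMain}
For each $m\in\{0,1,2\}$ there is an irreducible plane curve $C_{12,m}$ of degree $12$ whose singular locus
consists of exactly $32$ ordinary cusps and whose Alexander polynomial is $(t^2-t+1)^m$.
\end{thm}

The three cases are Propositions~\ref{prop0}, \ref{prop1} and~\ref{prop2} below.

As in \cite{CK}, the Alexander polynomial is read off from the position of the cusps. Let $S_n$ be the space of
ternary forms of degree $n$. For a finite set $\Sigma\subset\bp^2$ with ideal $I(\Sigma)$ put
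\[
s_n(\Sigma):=\dim\coker\Bigl(S_n\xrightarrow{\oplus\ev_p}\bigoplus_{p\in\Sigma}\CC\Bigr)
=\#\Sigma-\dim S_n+\dim I(\Sigma)_n,
\]
where $\ev_p$ is evaluation at a chosen representative of $p$.

\begin{thm}[Zariski \cite{ZarIrr}, Libgober \cite{Lib}]\label{thmZar}
An irreducible cuspidal curve of degree $6k$ with set of cusps $\Sigma$ has Alexander polynomial
$(t^2-t+1)^{s_{5k-3}(\Sigma)}$.
\end{thm}

Thus we need curves of degree 12 whose 32 cusps have $s_7=0$, $1$ and $2$. In \cite{CK} the curve with $m=2$ is a
general Kummer cover of a sextic with eight cusps, and we keep this example. The difficult cases are $m=0$ and
$m=1$. There the authors use covers of a sextic with six cusps, branched along specially chosen inflectional
tangents. They compute free resolutions of the ideals of the cusps with Singular, for $m=0$ after reduction
modulo a prime over $457$.

We start instead from a general Kummer cover of a sextic with nine cusps. Its 36 cusps impose 33 conditions on
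$S_7$, so linear algebra provides subsets of 32 cusps with $s_7=0$ and with $s_7=1$. We keep such a subset and
smooth the other four cusps. This cannot increase $s_7$, which settles $m=0$. For $m=1$ a dimension count shows
that the equation keeps the shape $g^2-4q^3$, and this prevents $s_7$ from dropping. Besides
Theorem~\ref{thmZar} we use only the versal deformation of a cusp and standard facts on curves.

The tools are classical. That fewer than $3d$ cusps on a curve of degree $d$ can be deformed independently goes
back to B.~Segre and Zariski, as does the dimension count for curves $g^2=q^3$; see \cite[Chapter~VIII]{ZarSurf}
and the survey \cite{GS}. We prove the form we need. The closest model for our argument is Zariski's construction
of a sextic with six cusps not on a conic by smoothing three cusps of a sextic with nine \cite{ZarDisc}; see also
\cite[Section~2]{Gal}. Kummer covers were used to produce curves with many cusps by Hirano \cite{Hir}. Further
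cuspidal curves of degree 12 and their Alexander polynomials are studied in \cite{Klo} and in Lindner's thesis
\cite{Lin}, which we know mainly through \cite{Klo}. We are not aware of an earlier proof of
Theorem~\ref{thmMain} without computer algebra.

In the first section we construct the curves, and in the second we determine their Alexander polynomials. The
further results of \cite{CK}, on Mordell--Weil generators and base changes of their particular curves, are not
discussed here.

\section{Construction of the three curves}
The number $s_n(\Sigma)$ is the dimension of the space of linear relations among the functionals
$\ev_p\in S_n^*$, $p\in\Sigma$. Hence it has the following two properties.
\begin{enumerate}
\item[(S1)] If $\Sigma'\subset\Sigma$, then $s_n(\Sigma')\leq s_n(\Sigma)$.
\item[(S2)] If $\Sigma'$ arises from a sufficiently small motion of the points of $\Sigma$, then
$s_n(\Sigma')\leq s_n(\Sigma)$.
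\end{enumerate}

\subsection{A curve with 36 cusps}\label{subsec36}
Consider the sextic $D=V(F)$ given by the symmetric polynomial
\begin{equation}\label{eqnF}
F=(x^3+y^3-z^3)^2-4(xy)^3=(x^3-y^3)^2-z^3(2x^3+2y^3-z^3).
\end{equation}

\begin{lem}\label{lemSextic}
The curve $D$ is cuspidal. Its set of cusps $A$ consists of the nine points with one coordinate zero and the other
two having equal cubes. Moreover, $s_3(A)=0$ and $s_2(A)=3$.
\end{lem}

\begin{proof}
The curve $D$ is the preimage of a smooth conic under the map $(x:y:z)\mapsto(x^3:y^3:z^3)$, so it is smooth where
$xyz\neq0$. By the second expression in \eqref{eqnF} it meets $z=0$ in the three points with $x^3=y^3$, and these
are ordinary cusps. The other two coordinate lines follow by symmetry.

A cubic through $A$ restricts on $z=0$ to a multiple of $x^3-y^3$, and similarly on the other two lines. So it has
the form $\alpha x^3+\beta y^3+\gamma z^3+\lambda xyz$ with $\alpha+\beta=\beta+\gamma=\gamma+\alpha=0$.
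Hence $I(A)_3=\CC\cdot xyz$. It follows that $I(A)_2=0$, since a conic would give three independent cubics.
\end{proof}

Choose new linear coordinates $u,v,w$ such that the triangle $uvw=0$ meets $D$ in 18 distinct points. Let
$\kappa$ be the Kummer cover $(u:v:w)\mapsto(u^2:v^2:w^2)$.

\begin{lem}\label{lemKummer}
Let $V(F')$ be a cuspidal sextic meeting the triangle $uvw=0$ in $18$ distinct points. Then $V(\kappa^*F')$ is a
cuspidal curve of degree $12$, with four cusps over each cusp of $V(F')$ and no others. For every set $A'$ of cusps
of $V(F')$ we have
\begin{equation}\label{eqnKummer}
s_7(\kappa^{-1}A')=s_2(A')+3s_3(A').
\end{equation}
\end{lem}

\begin{proof}
By B\'ezout's theorem the sextic avoids the vertices of the triangle and meets the sides transversally at smooth
points. So its preimage is smooth over the triangle. Elsewhere $\kappa$ is an unramified cover of degree four.
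This proves the first claim.

The decomposition of $S_7$ into eigenspaces for the sign changes of $u,v,w$ is
\[ S_7=uvw\,\kappa^*S_2\oplus u\,\kappa^*S_3\oplus v\,\kappa^*S_3\oplus w\,\kappa^*S_3 .\]
The set $\kappa^{-1}A'$ is invariant under these sign changes and avoids $uvw=0$. Therefore
$\dim I(\kappa^{-1}A')_7=\dim I(A')_2+3\dim I(A')_3$. Adding the identity
$4\#A'-36=(\#A'-6)+3(\#A'-10)$ gives \eqref{eqnKummer}.
\end{proof}

Put $f=\kappa^*F$. By the two lemmas $C=V(f)$ is a cuspidal curve of degree 12, and its set of cusps
$\Sigma=\kappa^{-1}A$ satisfies
\begin{equation}\label{eqnSigma}
\#\Sigma=36,\qquad s_7(\Sigma)=3.
\end{equation}

The first expression in \eqref{eqnF} gives
\[ f=g^2-4q^3,\qquad g=\kappa^*(x^3+y^3-z^3)\in S_6,\quad q=\kappa^*(xy)\in S_4 .\]
The set $B=V(g,q)\subset\Sigma$ is the preimage of the six points of $A$ on $xy=0$. Each of the two lines
contains three of them, so $xy=0$ is the only conic through all six. Hence these six points have $s_2=1$, and
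they have $s_3=0$ by (S1). From \eqref{eqnKummer} we get
\begin{equation}\label{eqnB}
\#B=24,\qquad s_7(B)=1.
\end{equation}

\subsection{Smoothing cusps}
In the next lemma $C$, $f$ and $\Sigma$ are arbitrary. Only the number of cusps that are \emph{kept} has to be
smaller than $3d$.

\begin{lem}\label{lemSmooth}
Let $C=V(f)$ be a cuspidal curve of degree $d$ with set of cusps $\Sigma$, and let $T\subset\Sigma$ with
$\#T<3d$. Let $M_T$ be the germ at $f$ of the set of forms $f'\in S_d$ such that $V(f')$ has an ordinary cusp near
each point of $T$.
\begin{enumerate}
\item The germ $M_T$ is smooth of codimension $2\#T$, and these $\#T$ cusps depend continuously on $f'\in M_T$.
\item There are $f'\in M_T$ arbitrarily close to $f$ for which $V(f')$ has no singular point besides these
$\#T$ cusps.
\end{enumerate}
\end{lem}

\begin{proof}
Near each $p\in\Sigma$ we regard forms as functions in an affine chart, and choose analytic coordinates with
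$f=\eta^2-\xi^3$. The deformation $\eta^2-\xi^3+a\xi+b$ of the cusp is versal \cite[Section~II.1]{GLS}. That is,
for $f'$ close to $f$ we have, on a fixed neighbourhood of $p$,
\begin{equation}\label{eqnVersal}
f'=e\cdot\bigl(\eta'^2-\xi'^3+a_p(f')\,\xi'+b_p(f')\bigr).
\end{equation}
Here the unit $e$, the coordinates $\xi',\eta'$ and the numbers $a_p,b_p$ depend holomorphically on $f'$, and for
$f'=f$ they equal $1,\xi,\eta,0,0$. Near $p$ the curve $V(f')$ is smooth if $4a_p^3\neq27b_p^2$. It has a cusp
there if and only if $a_p=b_p=0$, and then its only singular point there is $\xi'=\eta'=0$.

Let $\nu:\tilde C\to C$ be the normalization, given near $p$ by $(\xi,\eta)=(\tau^2,\tau^3)$. Differentiating
\eqref{eqnVersal} at $f$ in the direction $h\in S_d$ gives $h\equiv db_p(h)+da_p(h)\xi$ modulo $(\eta,\xi^2)$. Thus
\begin{equation}\label{eqnJet}
\nu^*h=db_p(h)+da_p(h)\,\tau^2+O(\tau^3).
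\end{equation}

We claim that the differentials $db_p$ ($p\in\Sigma$) and $da_p$ ($p\in T$) are together linearly independent.
View $\Sigma$ and $T$ as reduced divisors on the connected curve $\tilde C$, and let $H$ be the pullback of a
line. By adjunction the canonical class of $\tilde C$ is $K=(d-3)H-2\Sigma$. Since
$\cO_{C,p}=\CC+\tau^2\CC\{\tau\}$, the sheaf $\cJ=\nu_*\cO_{\tilde C}(-2\Sigma-T)$ is an ideal of $\cO_C$. We have
\[ H^1(C,\cJ(d))=H^1\bigl(\tilde C,\cO_{\tilde C}(K+3H-T)\bigr)=0,\]
because $\deg(3H-T)=3d-\#T>0$. Every section of $\cO_C(d)$ comes from $S_d$, so $S_d\to H^0(\cO_C/\cJ)$ is
surjective. Now $\cO_C/\cJ$ has basis $1,\tau^2$ at the points of $T$ and basis $1$ at the other cusps. By
\eqref{eqnJet} the claim follows.

Since $M_T$ is defined by $a_p=b_p=0$ for $p\in T$, the implicit function theorem gives (1). It also gives a
holomorphic arc $f_\epsilon$ in $M_T$ with $f_0=f$ and $b_p(f_\epsilon)=\epsilon$ for all
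$p\in\Sigma\setminus T$. For these $p$ we have $a_p(f_\epsilon)=O(\epsilon)$, so
$4a_p^3-27b_p^2=-27\epsilon^2+O(\epsilon^3)$ is nonzero for small $\epsilon\neq0$. Outside the chosen
neighbourhoods of the cusps, $V(f_\epsilon)$ stays smooth by compactness. This proves (2).
\end{proof}

We call a curve $V(f')$ as in (2) a \emph{smoothing of $C$ keeping $T$}. It is always understood that $f'$ is
sufficiently close to $f$.

\subsection{Construction of $C_{12,0}$ and $C_{12,1}$}
We return to the notation of Subsection~\ref{subsec36}. By \eqref{eqnSigma} the functionals $\ev_p\in S_7^*$,
$p\in\Sigma$, span a space of dimension 33. By \eqref{eqnB} those with $p\in B$ span a subspace of dimension 23.
Let $T_0\subset\Sigma$ consist of 32 points with independent functionals. Let $T_1\subset\Sigma$ consist of $B$
and eight more points whose functionals are independent modulo that subspace. Then
\begin{equation}\label{eqnT}
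\#T_m=32,\qquad s_7(T_m)=m\qquad(m=0,1).
\end{equation}
Since $32<3\cdot12$, Lemma~\ref{lemSmooth} applies. We define $C_{12,m}$ to be a smoothing of $C$ keeping $T_m$.

\subsection{Construction of $C_{12,2}$}
Since $8<3\cdot 6$, there is a smoothing $D'$ of the sextic $D$ keeping eight of its cusps. Being close to $D$, it
still meets the triangle $uvw=0$ in 18 distinct points. We define $C_{12,2}=\kappa^{-1}D'$. By
Lemma~\ref{lemKummer} this curve is cuspidal with 32 cusps.

\section{Calculation of the Alexander polynomials}
Each $C_{12,m}$ is a cuspidal, hence irreducible, curve of degree 12 with exactly 32 cusps. Let $\Sigma_m$ be its
set of cusps. By Theorem~\ref{thmZar} it remains to show that $s_7(\Sigma_m)=m$.

\subsection{Alexander polynomial of $C_{12,0}$}

\begin{prop}\label{prop0}
The curve $C_{12,0}$ has Alexander polynomial $1$.
\end{prop}

\begin{proof}
By (S2) and \eqref{eqnT} we have $s_7(\Sigma_0)\leq s_7(T_0)=0$.
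\end{proof}

\subsection{Alexander polynomial of $C_{12,1}$}

\begin{prop}\label{prop1}
The curve $C_{12,1}$ has Alexander polynomial $t^2-t+1$.
\end{prop}

\begin{proof}
By (S2) and \eqref{eqnT} we have $s_7(\Sigma_1)\leq1$. For the opposite inequality consider
\[ \Phi:S_6\times S_4\to S_{12},\qquad (g',q')\mapsto g'^2-4q'^3 .\]
The forms $g$ and $q$ have exactly $24=6\cdot4$ common zeros, so they are coprime and their curves meet
transversally. The same holds for $(g',q')$ close to $(g,q)$, with one common zero near each point of $B$. At
such a zero $g'$ and $q'$ are local coordinates, so it is an ordinary cusp of $V(g'^2-4q'^3)$. Hence $\Phi$ maps
a neighbourhood of $(g,q)$ into $M_B$.

The differential of $\Phi$ at $(g,q)$ is $(\dot g,\dot q)\mapsto 2g\dot g-12q^2\dot q$. If this expression
vanishes, then the sextic $g$ divides the quartic $\dot q$, so $\dot q=0$ and $\dot g=0$. Thus the differential
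is injective. By Lemma~\ref{lemSmooth} the germ $M_B$ is smooth of dimension
\[ 91-2\cdot 24=43=28+15=\dim(S_6\times S_4).\]
Therefore $\Phi$ is a local isomorphism onto $M_B$.

Since $B\subset T_1$, the equation of $C_{12,1}$ lies in $M_{T_1}\subset M_B$. So it equals $g'^2-4q'^3$ with
$(g',q')$ close to $(g,q)$, and $B'=V(g',q')$ consists of 24 points of $\Sigma_1$. The space $I(B')_7$ contains
$g'S_1+q'S_3$. This sum is direct because $g'$ and $q'$ are coprime, so it has dimension $3+10=13$. By (S1),
\[ s_7(\Sigma_1)\geq s_7(B')\geq24-36+13=1.\qedhere \]
\end{proof}

\subsection{Alexander polynomial of $C_{12,2}$}

\begin{prop}\label{prop2}
The curve $C_{12,2}$ has Alexander polynomial $(t^2-t+1)^2$.
\end{prop}

\begin{proof}
Let $A'$ be the set of the eight cusps of $D'$. By (S1), (S2) and Lemma~\ref{lemSextic} we have $s_3(A')=0$, that
is, $\dim I(A')_3=2$. A conic through $A'$ would give three independent cubics, so $I(A')_2=0$ and $s_2(A')=2$.
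Now \eqref{eqnKummer} gives $s_7(\Sigma_2)=2$.
\end{proof}

This completes the proof of Theorem~\ref{thmMain}.

\begin{thebibliography}{99}

\bibitem{CK}
J.~I. Cogolludo-Agust\'{\i}n and R.~Kloosterman, \emph{Mordell--Weil groups and Zariski triples}, Geometry and
Arithmetic, EMS Ser. Congr. Rep., Eur. Math. Soc., Z\"urich, 2012; arXiv:1111.5703.

\bibitem{Gal}
C.~Galati, \emph{On the number of moduli of plane sextics with six cusps}, arXiv:0704.0622.

\bibitem{GLS}
G.-M. Greuel, C.~Lossen and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer Monographs
in Mathematics, Springer, Berlin, 2007.

\bibitem{GS}
G.-M. Greuel and E.~Shustin, \emph{Plane algebraic curves with prescribed singularities}, arXiv:2008.02640.

\bibitem{Hir}
A.~Hirano, \emph{Construction of plane curves with cusps}, Saitama Math. J. \textbf{10} (1992), 21--24.

\bibitem{Klo}
R.~Kloosterman, \emph{Mordell--Weil lattices and toric decompositions of plane curves}, arXiv:1508.04300.

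\bibitem{Lib}
A.~Libgober, \emph{Alexander invariants of plane algebraic curves}, Singularities, Part~2 (Arcata, 1981), Proc.
Sympos. Pure Math. \textbf{40}, Amer. Math. Soc., Providence, 1983, 135--143.

\bibitem{Lin}
N.~Lindner, \emph{Cuspidal plane curves of degree 12 and their Alexander polynomials}, Diplomarbeit,
Humboldt-Universit\"at zu Berlin, 2012.

\bibitem{ZarIrr}
O.~Zariski, \emph{On the irregularity of cyclic multiple planes}, Ann. of Math. (2) \textbf{32} (1931), 485--511.

\bibitem{ZarDisc}
O.~Zariski, \emph{The topological discriminant group of a Riemann surface of genus $p$}, Amer. J. Math.
\textbf{59} (1937), 335--358.

\bibitem{ZarSurf}
O.~Zariski, \emph{Algebraic surfaces}, second supplemented edition, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
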